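\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Algebraic relations in the quantum $K$-theory of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Galois group of the $q$-difference equations of equivariant quantum $K$-theory for every flag variety $G/P$, and of the non-equivariant theory for $G/B$. This determines all algebraic relations among the two-point series.
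\end{abstract}

\maketitle

This note finds all the algebraic relations among the two-point $K$-theoretic Gromov--Witten series of a flag variety. Let $G$ be a simple, simply connected complex group with Weyl group $W$, let $X=G/P$ with $P\neq G$, and let $n$ be the rank of $K(X)$. The two-point series form an $n\times n$ matrix $\sT$, the fundamental solution of the quantum $q$-difference equations. One of its columns is the $J$-function. For $X=G/B$, define a bilinear form on Schubert classes by
\begin{equation}\label{e.form}
\langle \cO^u,\cO^v\rangle=(-1)^{\ell(u)}\delta_{v,w_0u},
\end{equation}
and let $\Gamma$ be its group of isometries of determinant one. Thus $\Gamma=SO_n$ if $\dim X$ is even, and $\Gamma=Sp_n$ if $\dim X$ is odd.

\begin{thm*}
Take as base field the rational functions in $q$, the Novikov variables $Q_i$, and the equivariant variables if these are present.
\begin{enumerate}
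\item If $P\neq B$, or if $-1\notin W$, the equivariant $q$-difference equations of $X$ have Galois group $GL_n$. The $n^2$ entries of $\sT$ are algebraically independent.
\item Let $P=B$, and work either non-equivariantly, or equivariantly with $-1\in W$. Then
\[
\langle \sT a,\sT b\rangle=\langle a,b\rangle\prod_i\prod_{j\geq 0}(1-q^jQ_i)^{-1}.
\]
The Galois group is $\Gm\Gamma$, and the equations of this group generate all polynomial relations among the entries of $\sT$.
\end{enumerate}
\end{thm*}

\noindent
See Proposition~\ref{p.dual} and Theorem~\ref{t.main}.

Givental and Lee \cite{gl} showed that the $J$-function of $Fl_{r+1}$ satisfies the $q$-difference Toda equations, which are linear. Anderson, Chen and Tseng \cite{act1} used this work and \cite{imt} to prove that the quantum $K$-product is finite. Finiteness is now known for all $G/P$ \cite{act2,kato1,kato2}, and so is positivity \cite{bcmp2}. Finiteness gives difference equations with polynomial coefficients, so they have a Galois group, and this group governs the nonlinear relations. To our knowledge it has been studied only for projective spaces, where the equation is $q$-hypergeometric; see \cite{roques}.

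The answer differs from the one in cohomology. The quantum differential equation of a Grassmannian is an exterior power of that of projective space \cite{bck,gm}. More generally, for a minuscule variety it comes from a connection for the Langlands dual group \cite{fg,lt}. The theorem shows that this ``quantum Satake'' structure has no counterpart in untwisted equivariant quantum $K$-theory (Corollary~\ref{c.satake}).

Our proof has three steps. The determinants of the shift operators, which are powers of $1-Q_i$, force the semisimple part of the Galois group to have a large center. The poles of $\sT$ along torus-invariant curves produce roots of the Galois group. For $G/B$ we also use hard Lefschetz, through a theorem of Looijenga and Lunts \cite{ll}; a link between their Lie algebra and mirror monodromy appears in \cite{glo}.

We treat $q$ as an indeterminate, and we do not determine the non-equivariant group when $P\neq B$. Nor do we obtain a counting rule for quantum $K$-theoretic structure constants like the one found in ordinary cohomology by Hodges and Yin \cite{hy}.

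\subsection*{Flag varieties}
Fix $T\subset B\subset P$. Write $R$, $R^+$ and $R_P$ for the roots, the positive roots and the roots of the Levi subgroup. Number the simple roots so that $\alpha_1,\ldots,\alpha_r$ are those outside $R_P$. The $T$-fixed points of $X$ are indexed by $w\in W/W_P$. For $1\le i\le r$, let $P_i$ be the line bundle with character $e^{w\varpi_i}$ at $w$. The cotangent weights at $w$ form the set $N_w=w(R^+\smallsetminus R_P)$. Each $\beta\in N_w$ gives a $T$-invariant curve from $w$ to $s_\beta w$, of degree
\[
d(w,\beta)=\big(\langle w\varpi_i,\beta^\vee\rangle\big)_{i=1}^r\in\mathbb{Z}_{\geq0}^r\smallsetminus\{0\}.
\]
Let $P^{(i)}$ be the parabolic subgroup generated by $P$ and $s_i$, and put $n_i=|W_{P^{(i)}}/W_P|$. If $r=1$, then $n_1=n$. If $P\neq B$, some $\alpha_i$ with $i\le r$ is adjacent to a simple root in $R_P$, and then $n_i\geq 3$.

In the non-equivariant case, let $k$ be an algebraic closure of $\C(q)$ and let $V=K(X)\otimes k$. In the equivariant case, let $k$ be an algebraic closure of $\C(T)(q)$ and let $V=K_T(X)\otimes_{R(T)}k$. In both cases $V$ has the basis of opposite Schubert classes $\cO^w$. Equivariantly it also has a basis $\{v_w\}$, where $v_w$ restricts to $1$ at $w$ and to $0$ at the other fixed points.

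Set $F=k(Q_1,\ldots,Q_r)$, and let $\sigma_i$ be the automorphism $Q_i\mapsto qQ_i$. The total degree $\deg\colon F^\times\to\mathbb{Z}$ is invariant under each $\sigma_i$.

\subsection*{Shift operators}
Let $L$ be the cotangent line at the first marked point of $\overline{\mathcal M}_{0,2}(X,d)$. Following \cite{imt}, put $\sT=\sum_d Q^d\sT_d$, with $\sT_0=1$ and
\[
\sT_d(\Phi)=(\ev_1)_*\left(\frac{\ev_2^*\Phi}{1-qL}\right)\qquad(d\neq0).
\]
The matrices $A_i=A_i^X$ of the shift operators are defined by
\begin{equation}\label{e.diff}
P_i\,\sigma_i(\sT)=\sT A_i .
\end{equation}
In particular $A_i=P_i$ at $Q=0$.

For $X=G/B$, a root $\beta\in R^+$ and integers $a,b$, define
\[
D_\beta^{a,b}\,\cO^w=\begin{cases}
e^{aw\beta}\,\cO^{ws_\beta}&\text{if }\ell(ws_\beta)=\ell(w)+1,\\
e^{aw\beta}q^bQ^{\beta^\vee}\cO^{ws_\beta}&\text{if }\ell(ws_\beta)=\ell(w)+1-2\,\mathrm{ht}(\beta^\vee),\\
0&\text{otherwise.}
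\end{cases}
\]
Also let $E_i\cO^w=e^{w\varpi_i}\cO^w$. Non-equivariantly, all characters are set equal to $1$. We use the following known result.

\begin{theorem}[\cite{kato1,kato2,lns}]\label{t.chev}
\leavevmode
\begin{enumerate}
\item[(a)] The matrix $A_i^{G/B}$ is the product of $E_i$ and finitely many factors $1-D_\beta^{a,b}$. Each positive root $\beta$ occurs in exactly $\langle\varpi_i,\beta^\vee\rangle$ factors.
\item[(b)] Let $\pi\colon G/B\to X$ be the projection. For $i\le r$, we have $A_i^X\pi_*=\pi_*A_i^{G/B}$ after setting $Q_j=1$ for all $j>r$.
\end{enumerate}
\end{theorem}

Kato \cite{kato1} identifies the shift operators with tensoring by antidominant line bundles on the semi-infinite flag manifold, matching the Schubert bases. Part (a) is then the Chevalley formula of Lenart--Naito--Sagaki \cite{lns} for a reduced $(-\varpi_i)$-chain: expanding the product gives their sum over admissible subsets. Part (b) comes from the parabolic version \cite{kato2} of Kato's identification. The order of the factors and the values of $a,b$ will not matter.

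If $\beta$ is not simple, then $(D_\beta^{a,b})^2=0$, because the length changes for $w\to ws_\beta$ and $ws_\beta\to w$ are opposite. For a simple root,
\begin{equation}\label{e.square}
(D_{\alpha_i}^{a,b})^2=q^bQ_i .
\end{equation}
The only simple root occurring in $A_i^{G/B}$ is $\alpha_i$, and it occurs once.

\begin{lemma}\label{l.det}
We have $\det A_i^X=(1-Q_i)^{n/n_i}$. In the factor of $A_i^{G/B}$ belonging to $\alpha_i$, we have $b=0$.
\end{lemma}

\begin{proof}
The determinants of $E_i$ and $P_i$ are $1$, since a $W$-invariant weight is zero. Hence $\det A_i^{G/B}=(1-q^bQ_i)^{|W|/2}$. The map $\pi_*$ is surjective, so Theorem~\ref{t.chev}(b) shows that $A_i^X$ is polynomial in $Q$, with determinant $(1-q^bQ_i)^m$ for some $m\geq0$. Take determinants in \eqref{e.diff} and compare coefficients of $Q_i$. With $d$ the $i$th unit vector, this gives
\[
(1-q)\tr\sT_d=mq^b .
\]

At $q=0$, the operator $\sT_d$ sends the class of a Schubert variety to the class of its degree $d$ curve neighborhood, which is again a Schubert variety \cite[\S3]{bcmp1}. Its trace therefore counts the Schubert varieties equal to their own neighborhoods. Chains of degree $d$ curves define a $G$-invariant equivalence relation, whose classes are the fibers of $X\to G/P^{(i)}$. So the varieties counted are the preimages of the $n/n_i$ Schubert varieties of $G/P^{(i)}$. It follows that $b=0$ and $m=n/n_i$.
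\end{proof}

\subsection*{Duality}
Put $\theta=\prod_{i=1}^r\prod_{j\geq0}(1-q^jQ_i)^{-1}$, regarded as an element of $\C(q)[[Q]]$. It satisfies $\sigma_i\theta=(1-Q_i)\theta$. The group $\Gm\Gamma$ consists of the matrices which multiply the form \eqref{e.form} by a scalar $c$ and have determinant $c^{n/2}$.

\begin{proposition}\label{p.dual}
Let $X=G/B$, and in the equivariant case assume $-1\in W$. Then $P_i\in\Gamma$ and $\langle\sT a,\sT b\rangle=\theta\langle a,b\rangle$. Moreover, $\sT$ is a $k[[Q]]$-point of $\Gm\Gamma$.
\end{proposition}

\begin{proof}
Let a star denote the adjoint for \eqref{e.form}. Write $D=D_\beta^{a,b}$ as $D\cO^u=c(u)\cO^{us_\beta}$. The step from $w_0us_\beta$ to $w_0u$ changes length by the same amount as the step from $u$ to $us_\beta$. If $w_0=-1$, then also $(w_0us_\beta)\beta=u\beta$. In both of our cases, therefore, $c(w_0us_\beta)=c(u)$. Since $\ell(u)$ and $\ell(us_\beta)$ have opposite parity, $D^*=-D$, and so $(1-D)(1-D)^*=1-D^2$. The operator $E_i$ is an isometry. By \eqref{e.square} and Lemma~\ref{l.det},
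\[
A_iA_i^*=1-Q_i .
\]
Setting $Q=0$ gives $P_i\in\Gamma$.

By \eqref{e.diff}, the series $\mathsf U=\theta^{-1}\sT\sT^*$ satisfies $P_i\sigma_i(\mathsf U)P_i^{-1}=\mathsf U$. When $d_i>0$, the operator $q^{d_i}\mathrm{Ad}(P_i)$ has no eigenvalue $1$. Hence $\mathsf U$ equals its constant term $1$. Finally, $\det\sT$ has square $\theta^n$ and constant term $1$, so it is $\theta^{n/2}$.
\end{proof}

\begin{remark*}
Non-equivariantly, \eqref{e.form} is the Serre duality pairing $\chi(a^\vee\otimes b\otimes K_X^{1/2})$. In simply laced types, the fermionic recursion of \cite{bf} is a closely related symmetry of the $J$-function.
\end{remark*}

\subsection*{The Galois group}
Let $M$ be the difference module $V\otimes F$ with operators $A_i\sigma_i$. To solve it we need the factor usually written $P^{\log Q/\log q}$. Write $k((Q))=k((Q_1))\cdots((Q_r))$, and form a purely transcendental extension $\mathbb E=k((Q))(z)$ as follows.
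\begin{itemize}
\item Non-equivariantly, $z_1,\ldots,z_r$ are variables with $\sigma_iz_j=z_j+\delta_{ij}$. Set $Z=\exp(\sum_i z_i\log P_i)$.
\item Equivariantly, $z_j$ is the generic point of a copy of $T$, with $\sigma_i(z_j^\lambda)=e^{\delta_{ij}\lambda}z_j^\lambda$ for each weight $\lambda$. Set $Zv_w=\big(\prod_iz_i^{w\varpi_i}\big)v_w$.
\end{itemize}
Then $Y=Z\sT$ satisfies $\sigma_iY=YA_i$, and $\det Y=\det\sT$.

Let $\bZ\subset GL(V)$ be the Zariski closure of the group generated by the $P_i$. It is connected, and $Z$ is an $\mathbb E$-point of it. Equivariantly, $\bZ$ is the image of $T^r$, acting on the $v_w$ with the distinct weights $(w\varpi_i)_{i=1}^r$.

The elements of $\mathbb E$ fixed by all $\sigma_i$ lie in $k$. Indeed, write such an element as a reduced fraction of polynomials (respectively, Laurent polynomials) in $z$. Normalize the denominator to have leading coefficient (respectively, coefficient of $z^0$) equal to $1$. Then numerator and denominator are both fixed, and comparing coefficients of each $Q^d$ shows that they lie in $k$.

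Thus $\mathbb L=F(Y)$ is a Picard--Vessiot extension of $F$. We use the Galois theory of such extensions from \cite{vdps}, and from \cite[\S6]{hs} for several commuting automorphisms. The \emph{Galois group} $\bG\subset GL(V)$ consists of the matrices $\gamma(Y)Y^{-1}$, where $\gamma$ runs over the automorphisms of $\mathbb L/F$ commuting with the $\sigma_i$. It is an algebraic group over $k$ of dimension $\operatorname{trdeg}(\mathbb L/F)$. By a \emph{tensor space} we mean a finite sum of spaces $V^{\otimes a}\otimes(V^*)^{\otimes b}$. The map $U\mapsto Y^{-1}U$ matches the $\bG$-stable subspaces of a tensor space with the submodules of the corresponding construction on $M$. Let $\mathfrak g$ be the Lie algebra of $\bG$.

\begin{lemma}\label{l.galois}
\leavevmode
\begin{enumerate}
\item[(a)] The group $\bG$ contains $\bZ$. A subspace $U$ of a tensor space is $\bG$-stable if and only if it is $\bZ$-stable and $\sT^{-1}U$ is defined over $F$.
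\item[(b)] The group $\bG$ is connected.
\item[(c)] The series $\det\sT$ is transcendental over $F$.
\item[(d)] Suppose $V$ is irreducible. Then $\bG=\Gm\bS$, where $\bS=[\bG,\bG]$ is semisimple. Each $n_i$ divides the order $c$ of the center of $\bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The automorphism of $\mathbb E$ which fixes $k((Q))$ and acts as $\sigma_i$ on $z$ sends $Y$ to $P_iY$. So $P_i\in\bG$. If $U$ is $\bZ$-stable, then $Y^{-1}U=\sT^{-1}U$ over $\mathbb E$, and the criterion follows.

(b) The fixed field of the identity component is a finite extension of $F$, stable under the $\sigma_i$. Its branch locus in $(k^\times)^r$ is invariant under a Zariski dense subgroup, so it is empty. The extension is therefore generated by roots of monomials in $Q$. Every such root in $\mathbb E$ already lies in $F$.

(c) Suppose $\det \sT$ had a minimal polynomial of degree $e$, with constant term $f$. By Lemma~\ref{l.det}, $\sigma_1f=(1-Q_1)^{en/n_1}f$. This contradicts $\deg\sigma_1f=\deg f$.

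(d) The group $\bG$ is connected and reductive, with scalar center. By (c) its determinant has infinite image, so $\bG=\Gm\bS$. Define a character by $\chi(ts)=t^c$ for $t\in\Gm$ and $s\in\bS$. Then $c$ divides $n$, and $\det=\chi^{n/c}$. Choose $y\in\mathbb L^\times$ on which $\bG$ acts through $\chi$. The elements $a_i=\sigma_i(y)/y$ and $f=(\det Y)/y^{n/c}$ are $\bG$-invariant, so they lie in $F$. We obtain
\[
(1-Q_i)^{n/n_i}=a_i^{n/c}\,\sigma_i(f)/f .
\]
Taking degrees shows that $n/c$ divides $n/n_i$.
\end{proof}

We will also \emph{specialize} submodules. Take a valuation of $k$ for which $q$ and the characters $e^\lambda$ are units, and extend it to the Gauss valuation of $F$. The $\sigma_i$ preserve the valuation ring, and the $A_i$ are invertible over it. Intersect a submodule of a tensor construction with the lattice defined by the Schubert basis, and reduce. The result is a submodule of the same dimension for the reduced operators.

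\subsection*{Lefschetz operators}
In this section $X=G/B$. Let $H=H^*(X,k)$, and let $h$ act on $H^{2j}$ by $2j-\dim X$. If $a\in H^2$ satisfies hard Lefschetz, there is a unique operator $f_a$ of degree $-2$ with $[a,f_a]=h$. Let $\mathfrak g_{NS}$ be the Lie algebra generated by all such $a$ and $f_a$.

\begin{theorem}[{\cite[\S5]{ll}}]\label{t.ll}
For $G$ simple, $\mathfrak g_{NS}$ is the full Lie algebra preserving the form $(-1)^j\int_Xab$, where $a\in H^{2j}$. In particular, $\dim\mathfrak g_{NS}=\dim\Gamma$.
\end{theorem}

\begin{lemma}\label{l.ns}
If a semisimple Lie algebra $\mathfrak s\subset\mathfrak{gl}(H)$ contains the operators of multiplication by $H^2$, then some conjugate of $\mathfrak s$ contains $\mathfrak g_{NS}$.
\end{lemma}

\begin{proof}
Suppose $a$ satisfies hard Lefschetz and $(a,h',f')$ is an $\mathfrak{sl}_2$-triple. The filtration by eigenvalues of $h'$ depends only on $a$, so it is the filtration by the spaces $H^{\geq 2j}$. Hence $h'-h$ is a sum of operators of positive degree.

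By Jacobson--Morozov, choose such a triple in $\mathfrak s$. Since $h$ and $h'$ split the same filtration, $uh'u^{-1}=h$ for some $u$ equal to $1$ plus terms of positive degree. The algebra $\mathfrak s'=u\mathfrak su^{-1}$ contains $h$, so it contains the homogeneous components of its elements. For $b\in H^2$, the degree $2$ component of $ubu^{-1}$ is $b$, and thus $b\in\mathfrak s'$.

If $b$ satisfies hard Lefschetz, choose a triple $(b,h'',f'')$ in $\mathfrak s'$. The degree $0$ part of $[b,f'']=h''$ says that the degree $-2$ component of $f''$ is $f_b$. So $f_b\in\mathfrak s'$.
\end{proof}

\begin{proposition}\label{p.noneq}
For $X=G/B$ in the non-equivariant case, $\bG=\Gm\Gamma$.
\end{proposition}

\begin{proof}
We first show that $V$ is irreducible. A nonzero proper submodule of $M$ specializes at $q=1$ to a nonzero proper subspace of $\C(Q)^n$, stable under the matrices $A_i|_{q=1}$. Substitute $Q_j\mapsto t^2Q_j$ for all $j$, and conjugate by $\cO^w\mapsto t^{\ell(w)}\cO^w$. This multiplies each $D_\beta=D_\beta^{0,0}$ by $t$, so $A_i|_{q=1}$ becomes
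\[
1-tC_i+O(t^2),\qquad C_i=\sum_{\beta\in R^+}\langle\varpi_i,\beta^\vee\rangle D_\beta .
\]
The limit of our subspace as $t\to0$ has the same dimension and is stable under the $C_i$.

By the quantum Chevalley formula \cite{fw}, $C_i$ is multiplication by the $i$th Schubert divisor in $QH^*(X)$. Divisors generate this ring over $\C[Q]$, so the limit is a nonzero proper ideal of $QH^*(X)\otimes_{\C[Q]}\C(Q)$. But $QH^*(X)$ is a domain, since Peterson's isomorphism \cite{ls} embeds it in a localization of the homology of the affine Grassmannian. So $QH^*(X)\otimes_{\C[Q]}\C(Q)$ is a field, a contradiction.

By Lemma~\ref{l.galois}, $\bG=\Gm\bS$, and $\operatorname{Lie}\bS$ contains the nilpotent operators $\log P_i$. The Chern character identifies $V$ with $H$ and these operators with a basis of $H^2$. Theorem~\ref{t.ll} and Lemma~\ref{l.ns} give $\dim\bS\geq\dim\Gamma$. On the other hand, $Y$ is a point of $\Gm\Gamma$ by Proposition~\ref{p.dual}, so $\bG\subset\Gm\Gamma$.
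\end{proof}

\begin{proposition}\label{p.eqB}
For $X=G/B$ in the equivariant case, $\bG=\Gm\Gamma$ if $-1\in W$, and $\bG=GL(V)$ otherwise.
\end{proposition}

\begin{proof}
Specialize along a place of $k$ sending every $e^\lambda$ to $1$. By Proposition~\ref{p.noneq}, $V$ is irreducible. Hence $\bG=\Gm\bS$, with $\mathfrak s=\operatorname{Lie}\bS$ nonzero.

If $-1\in W$, then $\bG\subset\Gm\Gamma$ by Proposition~\ref{p.dual}. Since $n\neq4$, the algebra $\operatorname{Lie}\Gamma$ is simple. The submodule $\operatorname{Lie}\Gamma\otimes F$ of $\End M$ therefore has irreducible specialization, so it is irreducible. Thus $\mathfrak s=\operatorname{Lie}\Gamma$.

Now let $-1\notin W$, so that $n\geq6$, and suppose $\mathfrak s\neq\mathfrak{sl}(V)$. We argue as in Larsen's alternative \cite{katz}. The representation $V\otimes V^*$ has at least three irreducible summands, so
\[
\dim\End_{\bG}(V\otimes V)=\dim\End_{\bG}(V\otimes V^*)\geq3 .
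\]
Hence $\operatorname{Sym}^2V$ or $\bigwedge^2V$ is reducible. After specialization, one of these is irreducible, and the other is the sum of a line and an irreducible. So $V\otimes V$ contains a $\bG$-stable line, and $V\cong V^*\otimes\chi$ for some character $\chi$. The weights of $\bZ$ on $V$ sum to zero, so $\chi$ is trivial on $\bZ$. Then some $w$ satisfies $w\varpi_i=-\varpi_i$ for all $i$, contrary to assumption.
\end{proof}

\subsection*{Invariant curves}
Now let $X=G/P$ be arbitrary, and work equivariantly. Fix a root $\beta$ and an odd positive integer $m$, and put $\varepsilon=1-q^me^\beta$. This element is irreducible in $\C[T][q^{\pm1}]$. The next lemma is Givental's recursion \cite{giv}; we recall the argument.

\begin{lemma}\label{l.pole}
Let $\Phi\in K_T(X)$. If $\beta\notin N_w$, the coefficients of $\sT(\Phi)|_w$ are regular along $\varepsilon=0$. If $\beta\in N_w$, they have at most simple poles there, and
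\[
\varepsilon\,\sT(\Phi)|_w\equiv c_w\,Q^{md(w,\beta)}\,\sT(\Phi)|_{s_\beta w}\pmod\varepsilon,
\]
where $c_w\not\equiv0$ is independent of $\Phi$ and $Q$.
\end{lemma}

\begin{proof}
Compute $\sT_d(\Phi)|_w$ by localization. The variable $q$ enters only through $1/(1-qL)$. If the first marked point lies on a contracted component, the resulting poles are at roots of unity.

Otherwise it is an endpoint of an $m'$-fold cover $\varphi$ of the invariant curve belonging to some $\beta'\in N_w$. Then $L^{m'}$ has character $e^{\beta'}$, and the poles are simple and lie on $q^{m'}e^{\beta'}=1$. This locus contains $\varepsilon=0$ only if $(m',\beta')=(m,\beta)$.

At this pole, the cotangent line at the other end of $\varphi$ has character $q$. That end carries either the second marked point or a node. In the latter case the smoothing factor is $1/(1-qL')$, where $L'$ is the cotangent line of the remaining curve. Summing over the remaining curve gives $\sT(\Phi)|_{s_\beta w}$. The factor left over is $Q^{md(w,\beta)}$ times
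\[
c_w=\lambda_{-1}(T_w^*X)\big/\lambda_{-1}\big(T^*_\varphi\overline{\mathcal M}_{0,2}(X,md(w,\beta))\big),
\]
evaluated at $e^{\beta/m}=q^{-1}$. It is finite and nonzero, because $w$ and $\varphi$ are isolated fixed points.
\end{proof}

\begin{lemma}\label{l.root}
For every $w$ and every $\beta\in N_w$, some element of $\mathfrak g$ sends $v_{s_\beta w}$ to a nonzero multiple of $v_w$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $\bG$ is the stabilizer of a subspace $U$ of a tensor space. Choose a complement $U'$, and bases of $U$ and $U'$. By Lemma~\ref{l.galois}(a), $\sT^{-1}U$ is the graph of a matrix $\psi$ with entries in $k[[Q]]\cap F$. These entries are ratios of polynomials whose denominators do not vanish at $Q=0$.

Fix $\beta$. Let $\mathcal E_d$ be the span of the matrix units $v_{s_\beta w}\mapsto v_w$, for $\beta\in N_w$ and $d(w,\beta)=d$. The product of any two such matrix units is zero, since $\beta\notin N_{s_\beta w}$. The Lie algebra action gives a linear map $\rho_d\colon\mathcal E_d\to\Hom(U,U')$ with kernel $\mathfrak g\cap\mathcal E_d$. Choose a linear map $\rho_d'$ with $\rho_d\rho_d'\rho_d=\rho_d$.

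For each odd $m$, choose a valuation ring $\mathfrak o\subset k$ extending the local ring of $\varepsilon=0$. A given nonzero element of $k$ is a unit of $\mathfrak o$ for all but finitely many $m$. So we may fix $m$ with the following properties: the chosen basis of $U\oplus U'$ is an $\mathfrak o$-basis of the lattice defined by the $v_w$; the entries of $\psi$ lie in $\mathfrak o[[Q]]$; and each $\rho_d'$ is defined over $\mathfrak o$.

By Lemma~\ref{l.pole} there are $R_d\in\mathcal E_d$, all of whose coordinates are units of $\mathfrak o$, such that
\[
\sT'=\Big(1-\varepsilon^{-1}\sum_dQ^{md}R_d\Big)\sT
\]
has entries in $\mathfrak o[[Q]]$. This remains true if $R_d$ is changed by an element of $\varepsilon\mathcal E_d(\mathfrak o)$. Since $\sT'=1$ at $Q=0$, the subspace
\begin{equation}\label{e.graph}
\sT'(\sT^{-1}U)=\prod_d\exp\big(-\varepsilon^{-1}Q^{md}R_d\big)\cdot U
\end{equation}
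is also the graph of a matrix over $\mathfrak o[[Q]]$.

We now arrange that $R_d\in\mathfrak g$, taking the degrees $d$ in order of increasing total degree. The factors in \eqref{e.graph} commute, and those already treated fix $U$. The coefficient of $Q^{md}$ in the graph matrix is therefore $-\varepsilon^{-1}\rho_d(R_d)$. So $\rho_d(R_d)$ is divisible by $\varepsilon$, and we may replace $R_d$ by $R_d-\rho_d'\rho_d(R_d)\in\mathfrak g$. Its coordinates are still units.
\end{proof}

\begin{lemma}\label{l.minuscule}
The representation $V$ is irreducible, the root system $\Sigma$ of $\bS$ is irreducible, and $V$ is minuscule. The vectors $v_w$ are weight vectors, of weights $\wt(w)$ say. The group $W$ acts faithfully on $\Sigma$, with $u\wt(w)=\wt(uw)$, and
\begin{equation}\label{e.root}
\wt(w)-\wt(s_\beta w)\in\Sigma\cup\{0\}\qquad\text{for all $w$ and all $\beta\in R$.}
\end{equation}
\end{lemma}

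\begin{proof}
A $\bZ$-stable subspace is spanned by some of the $v_w$, and the invariant curves connect all the fixed points. So $V$ is irreducible by Lemma~\ref{l.root}. The centralizer of $\bZ$ in $\bG$ is diagonal, so it is a maximal torus. Then \eqref{e.root} also follows from Lemma~\ref{l.root}.

Let $u\in W$. Extend $e^\lambda\mapsto e^{u\lambda}$ to an automorphism of $k$ fixing $q$, and let $u$ act semilinearly on $V$ by $v_w\mapsto v_{uw}$. This map commutes with the $P_i$ and the $\sT_d$, by $G$-equivariance. By Lemma~\ref{l.galois}(a) it permutes the $\bG$-stable subspaces of each tensor space, so it normalizes $\bG$. It also normalizes the diagonal torus. This gives the action on $\Sigma$, which is faithful because $W$ acts faithfully on $W/W_P$. The action on weights is transitive. Hence all weights have the same length, and $V$ is minuscule.

The set of weights is a product over the components of $\Sigma$, and each factor has at least two elements. By \eqref{e.root}, a reflection $s_\beta$ changes at most one coordinate of any weight. If it exchanged two components, or acted nontrivially on two components, it would change two coordinates of some weight. So each reflection acts on exactly one component. Reflections acting on different components commute. Since the Dynkin diagram of $G$ is connected, all of $W$ acts on a single component, and by transitivity there is no other.
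\end{proof}

\begin{proposition}\label{p.partial}
If $P\neq B$, then $\bG=GL(V)$ in the equivariant case.
\end{proposition}

\begin{proof}
Some $n_i$ is at least $3$. By Lemma~\ref{l.galois}(d), the center of $\bS$ has order $c\geq3$, so $V$ is not self-dual under $\bS$. Suppose $\bS\neq SL(V)$. The classification of minuscule representations leaves three cases:
\begin{enumerate}
\item[(i)] $\Sigma=A_{N-1}$ and $V=\bigwedge^jk^N$, with $2\leq j\leq N-2$ and $2j\neq N$;
\item[(ii)] $\Sigma=D_N$ with $N\geq5$ odd, and $V$ is a half-spin representation;
\item[(iii)] $\Sigma=E_6$ and $n=27$.
\end{enumerate}
In each case $c<n$. If $r=1$, this contradicts Lemma~\ref{l.galois}(d), since $n_1=n$. It therefore suffices to show that $r=1$.

Choose $\beta\in R_P$. Then $s_\beta$ is a nontrivial involution of $\Sigma$ fixing at least one weight. In the three cases, an automorphism of $\Sigma$ preserving the weights lies in the Weyl group of $\Sigma$. So $s_\beta$ is a product of reflections in mutually orthogonal roots $\gamma_1,\ldots,\gamma_p\in\Sigma$. As $\Sigma$ is simply laced, \eqref{e.root} shows that no weight pairs nontrivially with two of these roots.

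We claim that $p=1$. Suppose $p\geq2$.
\begin{itemize}
\item In case (i), write $\gamma_1=e_1-e_2$ and $\gamma_2=e_3-e_4$. A $j$-subset containing $1,3$ and avoiding $2,4$ gives a weight pairing nontrivially with both.
\item In case (ii), such a weight exists if $\gamma_1$ and $\gamma_2$ have disjoint supports, because $N\geq5$. Otherwise they are $e_a+e_b$ and $e_a-e_b$ up to sign. Then every weight pairs nontrivially with one of them, and $s_\beta$ fixes no weight.
\item In case (iii), the roots orthogonal to $\gamma_1$ form a system $A_5$. The six weights pairing to $1$ with $\gamma_1$ form a standard representation of it, so one of them pairs nontrivially with $\gamma_2$.
\end{itemize}
Each case is contradictory, which proves the claim.

Consequently $\wt(w)-\wt(s_\beta w)\in\{0,\pm\gamma_1\}$ for all $w$. These characters of the maximal torus of $\bG$ pull back along $T^r\to\bZ$ to $(\langle w\varpi_i,\beta^\vee\rangle\beta)_{i=1}^r$. So the vectors $(\langle\varpi_i,w^{-1}\beta^\vee\rangle)_{i=1}^r$ all lie on one line. They span $\mathbb Q^r$, because $W$ acts irreducibly on the coroot space. Hence $r=1$.
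\end{proof}

\subsection*{Relations}
It remains to pass from the Galois group to the power series $\sT$ itself.

\begin{theorem}\label{t.main}
In the equivariant case, $\bG=GL(V)$ unless $P=B$ and $-1\in W$. In that remaining case, and in the non-equivariant case for $X=G/B$, we have $\bG=\Gm\Gamma$. In all these cases, a polynomial with coefficients in $F$ vanishes on the entries of $\sT$ if and only if it vanishes on $\bG$.
\end{theorem}

\begin{proof}
The groups were found in Propositions~\ref{p.noneq}, \ref{p.eqB} and~\ref{p.partial}. By Proposition~\ref{p.dual}, $\sT$ is a point of the irreducible variety $\bG$. So it suffices to show that $F(\sT)$ has transcendence degree at least $\dim\bG$ over $F$.

Put $F'=F(z)$. This is a Picard--Vessiot extension of $F$ with commutative Galois group $\mathbf A$. The field $F'(\sT)=F'(Y)$ is also Picard--Vessiot over $F$. Its group embeds in $\bG\times\mathbf A$ and surjects onto $\bG$, so its commutator subgroup is $\bS\times1$. This subgroup fixes $F'(\det\sT)$, and therefore
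\[
\operatorname{trdeg}\big(F'(\sT)/F'(\det\sT)\big)\geq\dim\bS .
\]
The coordinates of $z$ are algebraically independent over $k((Q))$, so the same inequality holds with $F$ in place of $F'$. By Lemma~\ref{l.galois}(c), $\operatorname{trdeg}(F(\sT)/F)\geq\dim\bS+1=\dim\bG$.
\end{proof}

\begin{corollary}\label{c.satake}
In the cases covered by Theorem~\ref{t.main}, the following hold.
\begin{enumerate}
\item[(a)] The $n$ components of $J=\sT(1)$ are algebraically independent over $F$, unless $\bG=\Gm SO_n$. In that case their ideal of relations is generated by $\langle J,J\rangle$.
\item[(b)] The module $M$ cannot be obtained from difference modules over $F$ of rank less than $n$ by taking sums, tensor products, duals and subquotients.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The Zariski closure of $J$ is the closure of the $\bG$-orbit of $1$. For $GL_n$ and $\Gm Sp_n$ this is all of $V$. For $\Gm SO_n$ it is the null quadric, since $\langle1,1\rangle=0$.

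(b) Otherwise the simple algebra $\operatorname{Lie}\bS$ would be a subquotient of a sum of algebras $\mathfrak{gl}_m$ with $m<n$. By Levi's theorem it would have a nontrivial representation of dimension less than $n$. This is false for $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$. It is also false for $\mathfrak{so}_n$ with $n\geq8$, and the orthogonal case occurs only for $|W|\geq8$.
\end{proof}

\end{document}
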